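\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\El}{\mathbb{E}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\So}{\ensuremath{\mathbf{S}}}
\newcommand{\Splus}{\ensuremath{\mathbf{S}^{+}}}
\newcommand{\Tone}{\ensuremath{\mathbf{T1}}}
\newcommand{\Ttwo}{\ensuremath{\mathbf{T2}}}
\newcommand{\mto}{\rightsquigarrow}
\newcommand{\im}{\operatorname{im}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}

\begin{document}
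\sloppy

\title{Self-similarity with infinitely many pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-similarity system describes each space in a family as a gluing of
finitely many members of the family. Leinster proved that an explicit
condition \So\ is equivalent to the existence of a universal solution, both
in sets and in topological spaces. We prove the same equivalence for a larger
class of systems, in which the gluings may be infinite. The class contains
every nondegenerate system over a finite category, and its universal
solutions include all Polish spaces. Neither of the two conditions defining
it can be omitted. For solutions in sets we give an exact criterion with no
hypothesis on the system at all, and show that for countable systems it is
$\boldsymbol{\Pi}^1_2$-complete.
\end{abstract}

\tableofcontents

\section*{Introduction}
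\addcontentsline{toc}{section}{Introduction}

Some recursive descriptions of spaces are finite and some are not. An
interval is two intervals joined at a point. Baire space, on the other hand,
is naturally the sum of countably many copies of itself, and the real line is
a chain of infinitely many intervals. Infinitely many parts may even meet at
one point, as when an edge is replaced, over and over, by infinitely many
parallel paths.

Leinster's theory \cite{L1,L2,L3} covers the finite descriptions. It encodes
a system of gluing equations as a module $M$ over a small category $\A$, and
defines a universal solution to be a terminal coalgebra for $M\otimes-$ among
nondegenerate functors. Its main theorem \cite[Theorem~A.1]{L1} says that if
$M$ is finite and nondegenerate, then three statements are equivalent: a
combinatorial condition \So\ holds, there is a universal solution in $\Set$,
and there is one in $\Top$. The spaces obtained are exactly the compact
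metrizable ones \cite{L2}, and compactness is used throughout the topological
part of the proof.

This paper treats infinite descriptions. The results are as follows.
\begin{enumerate}
\item Leinster's theorem remains true when `finite' is weakened to `tame'
(Theorem~\ref{thm:main}). Every finite system is tame. So is every
nondegenerate module over a finite category, however large its gluing
formulas (\S\ref{sec:tame}).
\item The universal solution has the same underlying sets as before, but its
topology must be built differently, by a transfinite recursion
(\S\ref{sec:univ}). Even over a category with two objects there is no bound
on the number of steps needed (Warning~\ref{warn}).
\item The resulting spaces are Hausdorff, and every Polish space is among
them (\S\ref{sec:top}).
\item An \emph{arbitrary} system, not assumed tame or nondegenerate, has a
universal solution in $\Set$ if and only if it satisfies a stronger condition
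\Splus\ (Theorem~\ref{thm:general}).
\item Tameness consists of two conditions. Without the second, a system can
be solvable in $\Set$ but not in $\Top$ (Theorem~\ref{thm:notop}). Without
the first, \So\ does not imply solvability in $\Set$, and no condition of the
same logical form characterizes it (Theorem~\ref{thm:complete}).
\end{enumerate}
We do not obtain a combinatorial criterion for topological solvability of
systems that are not tame.

The closest earlier work beyond Leinster's is that of Karazeris, Matzaris and
Velebil \cite{KMV}, who adapt his construction to infinite modules acting on
flat $\Set$-valued functors. Condition \Splus\ is the componentwise version
of their Strong Solvability Condition. They prove that their condition is
sufficient and that a weaker one suffices under a finiteness assumption, and
they give converses under further hypotheses. The sufficiency of \Splus\ is
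likewise implicit in \cite[\S5]{L1}, and for finite systems so is its
necessity. Our set-theoretic section therefore owes much to these papers.
What is added here is the necessity of \Splus\ in general, the topological
theory, and the results of the Appendix. Coalgebraic treatments of fractals
as metric spaces, such as \cite{HJN} and the recent \cite{RM}, concern
finite gluings. Transfinite iteration is a standard way of reaching fixed
points \cite{AMM}. The difficulty in our case is to keep the maps closed and
to get the induction started.

\paragraph*{Notation and terminology}
We follow \cite{L1}. A \demph{module} over a small category $\A$ is a functor
$M\colon\A^{\mathrm{op}}\times\A\to\Set$. We write $m\colon b\mto a$ for
$m\in M(b,a)$, and $fm$ and $mg$ for the two actions. If $X\colon\A\to\Set$,
we write $fx$ for $(Xf)(x)$ and $\El(X)$ for the category of elements of $X$.
The functor $M\otimes X$ is given by
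\[
(M\otimes X)a=\Bigl(\sum_b M(b,a)\times Xb\Bigr)\Big/\sim,
\]
where $\sim$ is generated by $(mg,x)\sim(m,gx)$. The class of $(m,x)$ is
$m\otimes x$.

A \demph{finite diagram} is one indexed by a finite graph. A \demph{basic
diagram} is a cospan $\cdot\to\cdot\leftarrow\cdot$ or a parallel pair
$\cdot\rightrightarrows\cdot$. A category is \demph{componentwise cofiltered}
if every finite connected diagram in it has a cone. It is enough to check
this for basic diagrams \cite[Corollary~2.7]{L1}. We identify a topology with
its family of \emph{closed} sets, and $0\in\N$.

\section{Tame systems}
\label{sec:tame}

In this section we recall what a universal solution is, and then introduce
the hypothesis that will replace finiteness.

A \demph{system} is a small category $\A$ together with any module $M$ over
it. A functor $X\colon\A\to\Set$ is \demph{nondegenerate} if $\El(X)$ is
componentwise cofiltered. For instance, sums of representables are
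nondegenerate \cite[Theorem~2.6]{L1}. The module $M$, or the system, is
\demph{nondegenerate} if each $M(b,-)$ is. A functor $X\colon\A\to\Top$ is
\demph{nondegenerate} if its underlying $\Set$-valued functor is
nondegenerate and every $Xf$ is a closed map.

For $X\colon\A\to\Top$, the set $(M\otimes X)a$ has the quotient topology.
Thus a subset $E$ is closed just when
\[
E_m=\{x\in Xb\mid m\otimes x\in E\}
\]
is closed for every $m\colon b\mto a$.

\begin{defn}
A \demph{coalgebra} in $\Set$ or $\Top$ is a nondegenerate functor $X$ from
$\A$ to that category, with a natural transformation
$\xi\colon X\to M\otimes X$. Maps of coalgebras are natural transformations
commuting with the structure maps. A \demph{universal solution} is a terminal
coalgebra.
\end{defn}

The following fact is \cite[Lemma~3.2]{L1}; see also \cite[VII.6]{MM}.

\begin{lemma}[Equality of tensors]
\label{lem:tensor}
Let $M$ be any module and $X\colon\A\to\Set$ a nondegenerate functor. Then
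$m\otimes x=m'\otimes x'$ if and only if there are maps $g,g'$ with a common
domain $c$, and $z\in Xc$, such that $mg=m'g'$, $gz=x$ and $g'z=x'$. \qed
\end{lemma}

A module is \demph{finite} if for each $a$ there are only finitely many
diagrams $b'\to b\mto a$. The self-similarity systems of \cite{L1} are the
finite nondegenerate systems.

\begin{defn}
A system is \demph{tame} if it satisfies the following two conditions.
\begin{description}
\item[\Tone] Given $f\colon a\to a'$ and $m'\colon b'\mto a'$, there are only
finitely many pairs $(m\colon b\mto a,\ g\colon b\to b')$ with $fm=m'g$.
\item[\Ttwo] Given $m\colon b\mto a$, there are only finitely many maps
$g\colon b\to b'$ such that $m=m'g$ for some $m'$.
\end{description}
The object $b$ varies in \Tone, and $b'$ varies in \Ttwo.
\end{defn}

Condition \Ttwo\ counts only the maps $g$, not the elements $m'$. So
infinitely many parts may be glued along a common face, provided that they
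are attached to it in finitely many ways.

Call an object of $\A$ a \demph{piece} if it is the domain of some element of
$M$. The domain of a map into a piece is again a piece. Taking $f=1$ in
\Tone\ shows that \emph{there are only finitely many maps into each piece}.
We use this constantly.

\begin{lemma}[Finite fibres]
\label{lem:fibres}
Let $X\colon\A\to\Set$ be nondegenerate and $f\colon a\to a'$. If there are
only finitely many maps into $a$, then $Xf$ has finite fibres.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be distinct elements of the fibre over $x'$. The maps
$f\colon(a,x_i)\to(a',x')$ form a finite connected diagram in $\El(X)$. A
cone on it gives $z\in Xc$ and $g_i\colon c\to a$ with $g_iz=x_i$. The $g_i$
are distinct, so $k$ is at most the number of maps into $a$.
\end{proof}

\begin{propn}[Sources of tame systems]
\label{prop:tame}
Every finite system is tame. A nondegenerate system satisfies \Tone\ if each
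object of $\A$ is the codomain of only finitely many maps. Any system
satisfies \Ttwo\ if each object is the domain of only finitely many maps. In
particular, every nondegenerate system over a finite category is tame.
\end{propn}

\begin{proof}
If $M$ is finite, then in \Tone\ there are finitely many choices for each of
$m$ and $g$, and in \Ttwo\ there are finitely many pairs $(g,m')$. For the
second statement, there are finitely many choices of $g$, and then $m$ lies
in a fibre of $M(b,f)$, which is finite by Lemma~\ref{lem:fibres}. The third
statement is immediate.
\end{proof}

\section{Gluing of spaces}
\label{sec:gluing}

Throughout this section $(\A,M)$ satisfies \Tone. We prove two lemmas on
closed sets. They take the place of \cite[Lemma~3.3]{L1}, which says that for
finite gluings the quotient map onto $(M\otimes X)a$ is closed.

Let $X\colon\A\to\Set$ be nondegenerate. An \demph{admissible topology} on
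$X$ consists of a topology on $Xb$ for each piece $b$, such that $Xg$ is
continuous and closed for each map $g$ between pieces. This is enough to
determine a topology on $(M\otimes X)a$ for every object $a$.

\begin{lemma}[Closed maps]
\label{lem:closed}
If $X$ has an admissible topology, then $(M\otimes X)f$ is continuous and
closed for every map $f\colon a\to a'$ in $\A$.
\end{lemma}

\begin{proof}
Continuity follows from $(f^{-1}E)_m=E_{fm}$. Now let
$E\subseteq(M\otimes X)a$ be closed and let $m'\colon b'\mto a'$. We claim
that
\[
(fE)_{m'}=\bigcup_{(m,g)\,:\,fm=m'g} g(E_m).
\]
If $fm=m'g$ and $x\in E_m$, then $m'\otimes gx=f(m\otimes x)\in fE$.
Conversely, suppose that $m'\otimes x'=fm\otimes x$ with $m\otimes x\in E$.
Lemma~\ref{lem:tensor} gives $g,h,z$ with $m'g=f(mh)$, $gz=x'$ and $hz=x$.
Then $z\in E_{mh}$, which proves the claim. Each $g(E_m)$ is closed, and the
union is finite by \Tone.
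\end{proof}

If $M$ is also nondegenerate, then $M\otimes-$ preserves nondegeneracy of
$\Set$-valued functors \cite[Proposition~3.1]{L1}. By the lemma it is then an
endofunctor of the category of nondegenerate functors $\A\to\Top$, just as in
the finite case.

Write $GX=M\otimes X$. A \demph{path} of length $n\geq1$ into $a$ is a
sequence
\[
p=\bigl(b_n\overset{p_n}{\mto}\cdots\overset{p_2}{\mto}b_1
\overset{p_1}{\mto}b_0=a\bigr).
\]
It gives a map $p\otimes-\colon Xb_n\to(G^nX)a$, where
$p\otimes x=p_1\otimes(\cdots\otimes(p_n\otimes x))$. By induction on $n$, a
subset of $(G^nX)a$ is closed just when its inverse image under every such
map is closed.

\begin{lemma}[Arbitrary unions]
\label{lem:unions}
Let $X$ have an admissible topology, and let $P$ be any set of paths of
length $n$ into $a$. Then $K=\bigcup_{p\in P}\im(p\otimes-)$ is closed in
$(G^nX)a$.
\end{lemma}

\begin{proof}
The tensor product of modules is associative, so
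$G^nX\cong M^{\otimes n}\otimes X$ as $\Set$-valued functors, and each path
determines an element of $M^{\otimes n}$. Let $p'$ be any path of length $n$
into $a$, with domain $b'$, and let $K'\subseteq Xb'$ be the inverse image of
$K$ under $p'\otimes-$.

If $x'\in K'$, then $p'\otimes x'=p\otimes x$ for some $p\in P$ and some $x$.
Lemma~\ref{lem:tensor}, applied to $M^{\otimes n}$, gives $g$ and $g'$ such
that $x'\in\im(Xg')$ and $p'g'=pg$ in $M^{\otimes n}$. This equation implies
$\im(Xg')\subseteq K'$. So $K'$ is a union of sets $\im(Xg')$ for maps $g'$
into the piece $b'$. There are finitely many such sets, and each is closed.
\end{proof}

\section{The universal solution}
\label{sec:univ}

Here we state the main theorems and construct the universal solution. The
proofs occupy \S\ref{sec:set} and \S\ref{sec:top}.

Let $(\A,M)$ be any system. A \demph{complex} is an infinite sequence
\[
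\alpha=\bigl(\cdots\overset{m_3}{\mto}a_2\overset{m_2}{\mto}a_1
\overset{m_1}{\mto}a_0\bigr),
\]
written $(a_\bullet,m_\bullet)$. A map
$f\colon(a_\bullet,m_\bullet)\to(b_\bullet,p_\bullet)$ is a sequence of maps
$f_n\colon a_n\to b_n$ with $f_nm_{n+1}=p_{n+1}f_{n+1}$ for all $n$.
Complexes form a category $\Cx$, and a diagram $D$ in $\Cx$ has a degree $n$
part $D_n$, which is a diagram in $\A$. Consider the conditions:
\begin{description}
\item[\So] for every basic diagram $D$ in $\Cx$, the diagram $D_0$ has a cone
in $\A$;
\item[\Splus] every basic diagram in $\Cx$ has a cone in $\Cx$.
\end{description}
The first is Leinster's condition. The second says that $\Cx$ is
componentwise cofiltered, and it implies the first.

\begin{thm}[Tame systems]
\label{thm:main}
For a tame nondegenerate system, the following are equivalent:
\begin{enumerate}
\item[(a)] condition \So\ holds;
\item[(b)] there is a universal solution in $\Top$;
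\item[(c)] there is a universal solution in $\Set$.
\end{enumerate}
When they hold, the universal solution is the pair $(I,\iota)$ constructed
below, and each space $Ia$ is Hausdorff.
\end{thm}

\begin{thm}[Arbitrary systems]
\label{thm:general}
A system has a universal solution in $\Set$ if and only if it satisfies
\Splus. A tame system has one in $\Top$ if and only if it satisfies \Splus.
In both cases the solution is $(I,\iota)$.
\end{thm}

The underlying sets are those of \cite[\S4]{L1}. Let $\cI a$ be the category
of complexes with $a_0=a$ and maps with $f_0=1_a$. Let $Ia$ be its set of
connected components, and write $[\alpha]$ for the component of $\alpha$. For
$f\colon a\to a'$, let $f\alpha$ be the result of replacing $m_1$ by $fm_1$.
Putting $f[\alpha]=[f\alpha]$ makes $I$ a functor. Any map
$f\colon\alpha\to\beta$ in $\Cx$ factors as
\begin{equation}
\label{eq:factor}
\alpha\xrightarrow{(f_0,1,1,\dots)}f_0\alpha
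\xrightarrow{(1,f_1,f_2,\dots)}\beta,
\qquad\text{so}\qquad f_0[\alpha]=[\beta].
\end{equation}

Write $\alpha^+$ for the complex $\cdots\mto a_2\mto a_1$. For
$m\colon a_0\mto a$, write $m\cdot\alpha$ for the complex
$\cdots\mto a_1\mto a_0\mto a$ obtained by attaching $m$. Define
\[
\iota\colon I\to M\otimes I,\qquad \iota[\alpha]=m_1\otimes[\alpha^+].
\]
This is well defined by \eqref{eq:factor}, and natural. It is an isomorphism,
with inverse $m\otimes[\alpha]\mapsto[m\cdot\alpha]$. The inverse is well
defined because $(1,g,1,1,\dots)$ is a map
$(mg)\cdot\alpha\to m\cdot(g\alpha)$.

For $m\colon b\mto a$, define $\phi_m\colon Ib\to Ia$ by
$\phi_m[\alpha]=[m\cdot\alpha]$. A path $p$ of length $n$ into $a$ determines
a \demph{cell of level $n$},
\[
V_p=\phi_{p_1}\cdots\phi_{p_n}(Ib_n)\subseteq Ia,
\]
consisting of the classes of complexes whose first $n$ terms form $p$. The
cells of any one level cover $Ia$.

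Now suppose that \Tone\ and \Splus\ hold. Given a family $\T$ of topologies
on the sets $Ib$, one for each piece $b$, define a topology $\Phi\T$ on every
$Ia$ by
\[
E\in\Phi\T\iff\phi_m^{-1}E\in\T\text{ for all }m\colon b\mto a.
\]
This is the topology of $(M\otimes I)a$, transported along $\iota$. For each
ordinal $\lambda$, define a family $\T_\lambda$ of topologies on the pieces:
\begin{itemize}
\item $\T_0$ consists of the unions of sets $\im(Ig)$;
\item $\T_{\lambda+1}=\Phi\T_\lambda$;
\item for a limit ordinal $\lambda$, $\T_\lambda$ consists of the
intersections of members of $\bigcup_{\mu<\lambda}\T_\mu$.
\end{itemize}
By Lemma~\ref{lem:adm} these are topologies and they increase with $\lambda$.
So they are eventually constant, with value $\T_\infty$, say. We give every
$Ia$ the topology $\Phi\T_\infty$, which on pieces is just $\T_\infty$.

\begin{example}
\label{eg:diamond}
Let $\kappa$ be an infinite cardinal. Take the directed graph with vertices
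$s$, $t$ and $v_j$, and edges $l_j\colon s\to v_j$ and $r_j\colon v_j\to t$,
for $j\in\kappa$. Let $\A$ have two objects and two non-identity maps
$\sigma,\tau\colon0\to1$. Put $M(0,0)=\{*\}$ and $M(1,0)=\emptyset$, and let
$M(0,1)$ and $M(1,1)$ be the sets of vertices and edges. The actions are
$\sigma*=s$ and $\tau*=t$, with $e\sigma$ and $e\tau$ the source and target
of the edge $e$.

A functor on $\A$ is nondegenerate when it is a pair of injections with
disjoint images, so $M$ is nondegenerate, and hence tame. The only basic
diagrams in $\A$ without a cone are those formed by $\sigma$ and $\tau$. A
diagram of complexes lying over one of them would require a vertex equal to
both $s$ and $t$, or an edge joining them. So \So\ holds.

The set $I0$ is a single point. The space $I1$ has two endpoints $0$ and $1$,
and is homeomorphic to the result of replacing each edge of the graph by a
copy of $I1$.
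\end{example}

\begin{warning}
\label{warn}
For finite systems, the topology is generated by taking the cells to be
closed \cite[\S4]{L1}. This is false for tame systems. In
Example~\ref{eg:diamond}, each cell of level $n$ belongs to $\T_n$ by
Lemma~\ref{lem:unions}, so the cells generate a topology contained in
$\T_\omega$. But $\T_\lambda\neq\T_\infty$ for every $\lambda<\kappa^+$.

To prove this, we construct closed sets
$E_\lambda\subseteq I1\setminus\{0,1\}$ whose $\T_\lambda$-closures contain
$0$. Let $E_0$ consist of the vertex $v_0$. Its inverse images under the maps
$\phi_m$ lie in $\T_0$, so it is closed, and its $\T_0$-closure is $I1$. For
$0<\lambda<\kappa^+$, choose a surjection $j\mapsto\mu_j$ from $\kappa$ to
$\lambda$ and put
\[
E_\lambda=\bigcup_{j\in\kappa}\phi_{l_j}(E_{\mu_j}).
\]
This avoids all the vertices. Each $\phi_m^{-1}E_\lambda$ is empty or one of
the $E_{\mu_j}$, so $E_\lambda$ is closed. Suppose that some member of
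$\T_\lambda$ contains $E_\lambda$ but not $0$. Then so does some
$F\in\T_{\mu+1}$ with $\mu<\lambda$. Choose $j$ with $\mu_j=\mu$. The set
$\phi_{l_j}^{-1}F$ lies in $\T_\mu$ and contains $E_\mu$, so it contains $0$.
Hence $0=\phi_{l_j}(0)\in F$, a contradiction.
\end{warning}

\section{Set-theoretic proofs}
\label{sec:set}

Fix an arbitrary system $(\A,M)$. In this section coalgebras are in $\Set$.

Let $(X,\xi)$ be a coalgebra. As in \cite{L1}, a \demph{resolution} along a
complex $\alpha=(a_\bullet,m_\bullet)$ is a sequence $x_n\in Xa_n$ with
$\xi x_n=m_{n+1}\otimes x_{n+1}$ for all $n$. We call it a resolution of
$x_0$. Every element has a resolution along some complex.

Write $R_X(\alpha)$ for the set of resolutions along $\alpha$. A map
$f\colon\alpha\to\beta$ sends $(x_n)$ to the resolution $(f_nx_n)$, so $R_X$
is a functor $\Cx\to\Set$. Taking degree $n$ parts gives functors
$\El(R_X)\to\El(X)$. The next lemma extends the argument of
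\cite[Lemma~5.9]{L1} from pairs of resolutions to diagrams of them.

\begin{lemma}[Extension of cones]
\label{lem:cones}
Let $D$ be a finite diagram in $\El(R_X)$. Every cone on its degree $0$ part
in $\El(X)$ extends to a cone on $D$. In particular, $R_X$ is nondegenerate.
\end{lemma}

\begin{proof}
Write the objects of $D$ as $(a^j_\bullet,m^j_\bullet,x^j_\bullet)$. Suppose
that we have a cone $g^j_n\colon(c_n,z_n)\to(a^j_n,x^j_n)$ in degree $n$.
Write $\xi z_n=q\otimes w$, with $q\colon d\mto c_n$. For each $j$,
naturality of $\xi$ gives $g^j_nq\otimes w=m^j_{n+1}\otimes x^j_{n+1}$. So by
Lemma~\ref{lem:tensor} there is a span
\[
(d,w)\xleftarrow{u^j}(e^j,y^j)\xrightarrow{h^j}(a^j_{n+1},x^j_{n+1})
\]
in $\El(X)$ with $g^j_nqu^j=m^j_{n+1}h^j$.

These spans and the degree $n+1$ part of $D$ together form a finite connected
diagram in $\El(X)$. Choose a cone on it, with vertex $(c_{n+1},z_{n+1})$,
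leg $k$ to $(d,w)$, and legs $k^j$ to $(e^j,y^j)$. Put $q_{n+1}=qk$ and
$g^j_{n+1}=h^jk^j$. Then the $g^j_{n+1}$ form a cone in degree $n+1$, we have
$\xi z_n=q_{n+1}\otimes z_{n+1}$, and
\[
g^j_nq_{n+1}=g^j_nqu^jk^j=m^j_{n+1}g^j_{n+1}.
\]
By recursion we obtain a cone on $D$ with vertex
$(c_\bullet,q_\bullet,z_\bullet)$. If $D$ is connected, then a cone in degree
$0$ exists because $X$ is nondegenerate.
\end{proof}

\begin{lemma}[The canonical map]
\label{lem:canonical}
There is a natural transformation $\bar\xi\colon X\to I$ such that
$\bar\xi x=[\alpha]$ whenever $x$ has a resolution along $\alpha$. It
satisfies $\iota\circ\bar\xi=(M\otimes\bar\xi)\circ\xi$.
\end{lemma}

\begin{proof}
Suppose that $x\in Xa$ has resolutions along $\alpha$ and $\alpha'$. Apply
Lemma~\ref{lem:cones} to the discrete diagram that they form, starting from
the cone whose two legs are $1_{(a,x)}$. This gives a span joining $\alpha$
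to $\alpha'$ in $\cI a$, so $\bar\xi$ is well defined.

If $(x_n)$ is a resolution along $\alpha$, then $(fx_0,x_1,x_2,\dots)$ is one
along $f\alpha$, which gives naturality. Also $(x_1,x_2,\dots)$ is one along
$\alpha^+$, so
$\iota\bar\xi x_0=m_1\otimes\bar\xi x_1=(M\otimes\bar\xi)\xi x_0$.
\end{proof}

\begin{lemma}[Equality in $I$]
\label{lem:I}
Assume \Splus. Then $I$ is nondegenerate. Moreover, if $f[\alpha]=[\beta]$,
then there is a span $\alpha\leftarrow\gamma\to\beta$ in $\Cx$ whose
components in degree $0$ are $1$ and $f$.
\end{lemma}

\begin{proof}
Suppose that $f[\alpha]=f'[\alpha']$ in $Ib$. Choose a zigzag joining
$f\alpha$ to $f'\alpha'$ in $\cI b$, and adjoin the maps $\alpha\to f\alpha$
and $\alpha'\to f'\alpha'$ of \eqref{eq:factor}. This finite connected
diagram has a cone, with legs $g\colon\gamma\to\alpha$ and
$g'\colon\gamma\to\alpha'$. The zigzag consists of identities in degree $0$,
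so $fg_0=f'g'_0$. Also $g_0[\gamma]=[\alpha]$ and $g'_0[\gamma]=[\alpha']$.
Hence every cospan in $\El(I)$ has a cone.

For a parallel pair we have $\alpha=\alpha'$. We use the same diagram with
these two vertices identified, so that $g=g'$. Thus $I$ is nondegenerate.

For the last statement, take $f'=1$ and $\alpha'=\beta$ in the cospan case.
Then $(1,g_1,g_2,\dots)$ and $(f,g'_1,g'_2,\dots)$ are maps from $g_0\gamma$
to $\alpha$ and $\beta$.
\end{proof}

\begin{thm}[Solvability in $\Set$]
\label{thm:set}
If \Splus\ holds, then $(I,\iota)$ is a universal solution. Conversely, if a
universal solution exists, then \Splus\ holds. A coalgebra is a universal
solution if and only if it has exactly one resolution along each complex.
\end{thm}

\begin{proof}
Assume \Splus. Then $(I,\iota)$ is a coalgebra by Lemma~\ref{lem:I}, and
every coalgebra $(X,\xi)$ maps to it by $\bar\xi$. The sequence
$[\alpha],[\alpha^+],[\alpha^{++}],\dots$ is a resolution along $\alpha$, so
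$\bar\iota=1_I$. Any coalgebra map $h\colon X\to I$ preserves resolutions, so
$\bar\xi=\bar\iota\circ h=h$. Hence $(I,\iota)$ is terminal.

Next let $(J,\theta)$ be a universal solution, and let $\alpha$ be a complex.
Following \cite[Lemma~A.2]{L1}, make $H^\alpha=\sum_n\A(a_n,-)$ into a
coalgebra by sending $1_{a_n}$ to $m_{n+1}\otimes1_{a_{n+1}}$. By the Yoneda
Lemma, a natural transformation $H^\alpha\to J$ is a sequence $x_n\in Ja_n$.
It is a coalgebra map just when the sequence is a resolution. So $J$ has
exactly one resolution along $\alpha$.

Finally, let $(J,\theta)$ be any coalgebra with exactly one resolution along
each complex. Then $\El(R_J)\cong\Cx$, so \Splus\ holds by
Lemma~\ref{lem:cones}. Let $e(\alpha)$ be the $0$th term of the resolution
along $\alpha$. Since $R_J$ is a functor, $e$ is constant on each component
of $\cI a$. The map $[\alpha]\mapsto e(\alpha)$ is inverse to $\bar\theta$,
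so $(J,\theta)\cong(I,\iota)$ is a universal solution.
\end{proof}

It remains to compare \Splus\ with \So. This is done by the argument of
\cite[Proposition~5.3]{L1}, arranged so that only maps of $\A$ are counted.

\begin{propn}[\So\ and \Splus]
\label{prop:S}
For a nondegenerate system satisfying \Tone, condition \So\ implies \Splus.
\end{propn}

\begin{proof}
Let $D$ be a basic diagram in $\Cx$, with objects
$(a^j_\bullet,m^j_\bullet)$, and let $L_n$ be the set of cones on $D_n$.
Applying \So\ after deleting the first $n$ degrees shows that
$L_n\neq\emptyset$. For $n\geq1$ the objects $a^j_n$ are pieces, so $L_n$ is
finite.

Take a cone $(g^j\colon c\to a^j_{n+1})$ in $L_{n+1}$. The elements
$m^j_{n+1}g^j$ lift $D_n$ to a diagram in $\El(M(c,-))$, which has a cone. So
there are a cone $(h^j\colon d\to a^j_n)$ in $L_n$ and an element
$q\colon c\mto d$ with $h^jq=m^j_{n+1}g^j$ for all $j$. Making such a choice
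for every cone defines functions $L_{n+1}\to L_n$. By K\"onig's Lemma their
inverse limit is nonempty. An element of it, together with the chosen
elements $q$, is a cone on $D$.
\end{proof}

\section{Topological proofs}
\label{sec:top}

Until Theorem~\ref{thm:top}, fix a tame system satisfying \Splus. We first
show that $(I,\iota)$ is a coalgebra in $\Top$, and then that the maps
$\bar\xi$ are continuous. Condition \Ttwo\ enters only through
Lemma~\ref{lem:sep}.

\begin{lemma}[Admissibility]
\label{lem:adm}
Each $\T_\lambda$ is an admissible topology on $I$, and
$\T_\mu\subseteq\T_\lambda\subseteq\Phi\T_\lambda$ whenever $\mu\leq\lambda$.
\end{lemma}

\begin{proof}
The operation $\Phi$ preserves inclusions, and by Lemma~\ref{lem:closed} it
preserves admissibility. This deals with successor ordinals.

On each piece, $\T_0$ is a finite family that contains the empty set and the
whole set and is closed under unions. Direct images along maps between pieces
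preserve $\T_0$. So do inverse images, since nondegeneracy of $I$ gives
\[
(Ig)^{-1}\im(Ih)=\bigcup\{\im(Iu)\mid gu=hv\text{ for some }v\}.
\]
Closure under intersections follows from $\im(Ig)\cap E=(Ig)(Ig)^{-1}E$. Thus
$\T_0$ is an admissible topology. It is contained in every admissible
topology, and in particular in $\Phi\T_0$.

Let $\lambda$ be a limit ordinal. By induction,
$\mathcal{L}=\bigcup_{\mu<\lambda}\T_\mu$ is closed under finite unions,
finite intersections, and direct and inverse images. So $\T_\lambda$ is a
topology for which the maps $Ig$ between pieces are continuous. Each of its
members is the intersection of a downward directed family $(E_i)$ in
$\mathcal{L}$. The fibres of $Ig$ are finite by Lemma~\ref{lem:fibres}, so a
fibre that meets every $E_i$ meets $\bigcap E_i$. Hence
\[
(Ig)\Bigl(\bigcap_iE_i\Bigr)=\bigcap_i(Ig)E_i\in\T_\lambda,
\]
and $\T_\lambda$ is admissible. Finally,
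$\T_\mu\subseteq\Phi\T_\mu\subseteq\Phi\T_\lambda$ for all $\mu<\lambda$, so
$\T_\lambda\subseteq\Phi\T_\lambda$.
\end{proof}

For a coalgebra $(X,\xi)$, write
$\xi^{(n)}=G^{n-1}\xi\circ\cdots\circ G\xi\circ\xi\colon X\to G^nX$. Note
that $\iota^{(n)}$ is bijective and that
$\iota^{(n)}\phi_{p_1}\cdots\phi_{p_n}(t)=p\otimes t$.

\begin{cor}
\label{cor:coalg}
$(I,\iota)$ is a coalgebra in $\Top$, and $\iota$ is a homeomorphism. Any
union of cells of the same level in $Ia$ is closed.
\end{cor}

\begin{proof}
Since $\Phi\T_\infty=\T_\infty$ on pieces, $\iota$ is a homeomorphism. So
every $If$ is continuous and closed by Lemma~\ref{lem:closed}. For the last
statement, take the inverse image under $\iota^{(n)}$ of the closed set in
Lemma~\ref{lem:unions}.
\end{proof}

The main task is to prove that $\bar\xi$ is continuous for $\T_0$. For this
we must recognize the image of $If$ from finite paths. Let $f\colon a\to b$,
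and let $p$ be a path of length $n$ into $b$, with objects $b_k$. Say that
$p$ \demph{meets} $f$ if there are a path $m$ of length $n$ into $a$, with
objects $a_k$, and maps $f_k\colon a_k\to b_k$ such that
\[
f_0=f,\qquad f_{k-1}m_k=p_kf_k\quad(1\leq k\leq n).
\]

A point may lie in infinitely many cells of each level, so K\"onig's Lemma
cannot be applied to the cells. We apply it instead to the maps of $\A$ that
record how a cell is attached to the point, and choose the cells afterwards.

\begin{lemma}[Separation]
\label{lem:sep}
Let $t,t'\in Ib$ and $f\colon a\to b$.
\begin{enumerate}
\item[(a)] Suppose that for each $n\geq1$ there is a path $p$ of length $n$
meeting $f$, with $t\in V_p$. Then $t\in\im(If)$.
\item[(b)] Suppose that for each $n\geq1$ some cell of level $n$ contains
both $t$ and $t'$. Then $t=t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a complex $\delta=(d_\bullet,r_\bullet)$ with $[\delta]=t$. A
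\emph{state} of degree $k$ is a diagram in $\A$ of the form
\[
d_k\xleftarrow{u}\cdot\xrightarrow{v}\cdot\xleftarrow{w}\cdot\,.
\]
A state $(u',v',w')$ of degree $k+1$ is a \emph{successor} of $(u,v,w)$ if
there exist module elements $q,e,m$ with
\begin{equation}
\label{eq:succ}
uq=r_{k+1}u',\qquad vq=ev',\qquad wm=ew'.
\end{equation}

Each state has only finitely many successors. Indeed, by \Tone\ the first
equation allows finitely many pairs $(q,u')$. For each of them, \Ttwo\
applied to $vq$ allows finitely many $v'$. The codomain of $v'$ is a piece,
being the domain of $e$, so there are then finitely many $w'$.

Consider chains of successors starting at the state $(1_b,1_b,f)$ of degree
$0$. Given $n$, take $p$ as in the hypothesis, and a complex $\beta$
beginning with $p$ such that $[\beta]=t$. Lemma~\ref{lem:I} gives a span
$\delta\xleftarrow{u}\gamma\xrightarrow{v}\beta$ in $\cI b$. With maps $f_k$
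witnessing that $p$ meets $f$, the states $(u_k,v_k,f_k)$ for $k\leq n$ form
a chain.

So there are arbitrarily long chains, and by K\"onig's Lemma there is an
infinite one. At each of its steps choose $q,e,m$ satisfying \eqref{eq:succ}.
The three sequences chosen are complexes $\gamma$, $\beta$, $\alpha$, and the
states give maps
\[
\delta\leftarrow\gamma\to\beta\leftarrow\alpha
\]
whose components in degree $0$ are $1_b$, $1_b$ and $f$. By
\eqref{eq:factor}, $t=[\beta]=f[\alpha]$.

(b) Fix also a complex $\delta'=(d'_\bullet,r'_\bullet)$ with $[\delta']=t'$.
Add to each state a fourth map $y$, from the domain of $w$ to $d'_k$, and add
to \eqref{eq:succ} the equation $ym=r'_{k+1}y'$. Since $d'_{k+1}$ is a piece,
each state still has finitely many successors. Start from the state consisting
of four identities.

If $t,t'\in V_p$, then Lemma~\ref{lem:I} gives spans
$\delta\leftarrow\gamma\to\beta$ and $\beta'\leftarrow\alpha\to\delta'$ in
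$\cI b$, where $\beta$ and $\beta'$ both begin with $p$. These give a chain
as long as $p$. So there is an infinite chain, and it gives a zigzag from
$\delta$ to $\delta'$ in $\cI b$.
\end{proof}

\begin{cor}
\label{cor:haus}
Each space $Ib$ is Hausdorff.
\end{cor}

\begin{proof}
Let $t\neq t'$, and choose $n$ such that no cell of level $n$ contains both.
Let $F$ be the union of the cells of level $n$ not containing $t$, and define
$F'$ similarly. These sets are closed and cover $Ib$. Their complements are
disjoint neighbourhoods of $t$ and $t'$.
\end{proof}

\begin{propn}[Inverse images of faces]
\label{prop:faces}
Let $(X,\xi)$ be a coalgebra in $\Top$ and $f\colon a\to b$ a map in $\A$.
Then $\bar\xi^{-1}(\im(If))$ is closed in $Xb$.
\end{propn}

\begin{proof}
Let $K_n\subseteq(G^nX)b$ be the union of the sets $\im(p\otimes-)$ over all
paths $p$ of length $n$ that meet $f$. It is closed by
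Lemma~\ref{lem:unions}, and $\xi^{(n)}$ is continuous. So it suffices to show
that
\[
\bar\xi^{-1}(\im(If))=\bigcap_{n\geq1}(\xi^{(n)})^{-1}K_n.
\]

Suppose that $\bar\xi x\in\im(If)$, and choose a resolution $(x_n)$ of $x$
along a complex $\beta$. By Lemma~\ref{lem:I} there is a map into $\beta$
whose component in degree $0$ is $f$. So the path $p$ formed by the first $n$
terms of $\beta$ meets $f$, and $\xi^{(n)}x=p\otimes x_n\in K_n$.

Conversely, suppose that $x$ lies in the intersection. For each $n$, write
$\xi^{(n)}x=p\otimes x'$ with $p$ meeting $f$. Since $\bar\xi$ is a map of
coalgebras in $\Set$, we have $\iota^{(n)}\bar\xi x=p\otimes\bar\xi x'$, so
$\bar\xi x\in V_p$. Lemma~\ref{lem:sep}(a) now gives $\bar\xi x\in\im(If)$.
\end{proof}

\begin{thm}[Solvability in $\Top$]
\label{thm:top}
For a tame system satisfying \Splus, $(I,\iota)$ is the universal solution in
$\Top$.
\end{thm}

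\begin{proof}
Let $(X,\xi)$ be a coalgebra in $\Top$. By Theorem~\ref{thm:set} and
Corollary~\ref{cor:coalg}, we need only show that $\bar\xi$ is continuous. We
prove by induction that on pieces it is continuous for each $\T_\lambda$.

The case $\lambda=0$ follows from Proposition~\ref{prop:faces}, and limit
steps are immediate. If $\bar\xi$ is continuous for $\T_\lambda$ on pieces,
then
\[
\bar\xi=\iota^{-1}\circ(M\otimes\bar\xi)\circ\xi
\]
is continuous for $\Phi\T_\lambda$ at every object. This is the successor
step. Applying it once more, to $\T_\infty$, finishes the proof.
\end{proof}

The passage back to sets needs no hypothesis; compare
\cite[Proposition~3.6]{L1}.

\begin{lemma}[Forgetting the topology]
\label{lem:forget}
For any system, a universal solution in $\Top$ is also a universal solution
in $\Set$.
\end{lemma}

\begin{proof}
The discrete topology makes any coalgebra in $\Set$ into a coalgebra in
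$\Top$, and every map out of it is continuous.
\end{proof}

Theorem~\ref{thm:general} follows from Theorems~\ref{thm:set}
and~\ref{thm:top} and Lemma~\ref{lem:forget}. Theorem~\ref{thm:main} then
follows from Proposition~\ref{prop:S} and Corollary~\ref{cor:haus}.

We end the section by showing how many new spaces appear. The use of
successively finer closed covers follows Leinster's treatment of compact
metrizable spaces \cite{L2,L3}.

\begin{propn}[Polish spaces]
Every Polish space is homeomorphic to $Ia$ for some object $a$ of a countable
tame nondegenerate system satisfying \So.
\end{propn}

\begin{proof}
The empty space arises from the empty module. Any other Polish space can be
taken to be a nonempty closed subset $P$ of $\R^\N$ \cite[4.17]{Kec}. A
\emph{box of rank $n$} is a set
$Q_1\times\cdots\times Q_n\times\R\times\R\times\cdots$, where each $Q_i$ is
$\{k2^{-n}\}$ or $[k2^{-n},(k+1)2^{-n}]$ for some integer $k$.

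Let $\A$ consist of the boxes that meet $P$ and the inclusions between boxes
of equal rank. Let $M(Q',Q)$ have one element if $Q'\subseteq Q$ and the rank
of $Q'$ is one more than that of $Q$, and no elements otherwise. Put
$JQ=P\cap Q$. A nonempty intersection of two boxes of rank $n$ is a box of
rank $n$, so $M$ and $J\colon\A\to\Top$ are nondegenerate. A box meets only
finitely many boxes of its own rank, so the system is tame by
Proposition~\ref{prop:tame}.

The sets $JQ'$ with $Q'\mto Q$ form a locally finite closed cover of $JQ$,
and $(M\otimes J)Q$ is obtained by gluing them along their intersections. So
the evident map $M\otimes J\to J$ is a homeomorphism, and its inverse makes
$J$ a coalgebra.

A complex is a nested sequence of boxes, and a resolution along it is a point
of $P$ lying in all of them. The boxes shrink to a single point, which
belongs to $P$ because they all meet $P$ and $P$ is closed. So $J$ is
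universal in $\Set$ by Theorem~\ref{thm:set}. Hence \Splus\ holds, and
$J\to I$ is a continuous bijection by Theorem~\ref{thm:top}.

Identify $JQ$ with $IQ$. Each cell of level $n$ is then $P\cap Q'$ for a box
$Q'$ of rank at least $n$. Let $E$ be closed in $JQ$, and let $x\notin E$.
For large $n$, no cell of level $n$ both contains $x$ and meets $E$. So $E$
lies in the union of the cells of level $n$ not containing $x$, which is
closed in $IQ$ by Corollary~\ref{cor:coalg}. Thus $E$ is closed in $IQ$, and
$JQ\cong IQ$. The box of rank $0$ gives $P$.
\end{proof}

\appendix

\section{Appendix: Unsolvability}

Here we show that neither half of tameness can be dropped from
Theorem~\ref{thm:main}.

\begin{thm}[Failure without \Ttwo]
\label{thm:notop}
There is a countable nondegenerate system satisfying \Tone\ and \So\ that has
a universal solution in $\Set$ but none in $\Top$.
\end{thm}

\begin{proof}
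\emph{The system.} Let $\A$ be the poset with elements $o$, $s$, $p_k$, $c_k$
($k\in\N$), whose order is generated by $o<s<p_k$ and $c_k<p_k$. Write the
values of a functor $X$ on $\A$ as $O,S,P_k,C_k$. A $\Set$-valued functor is
nondegenerate just when all its maps are injective and $S$ and $C_k$ have
disjoint images in $P_k$ for each $k$.

Let $B$ be the result of gluing all the $P_j$ along $S$, that is, the colimit
of the maps $S\to P_j$. Define a new functor $X'$ by
\begin{align*}
O'&=O, & P'_0&=B+S, & C'_0&=\textstyle\sum_jC_j,\\
S'&=O+S, & P'_{k+1}&=O+P_k, & C'_{k+1}&=C_k.
\end{align*}
The map $O'\to S'$ is $O\to S$ followed by the inclusion of the \emph{second}
summand. Each map $S'\to P'_k$ sends the first summand to the first and the
second to the second, in the evident way. The maps $C'_0\to B$ and
$C'_{k+1}\to P_k$ are also the evident ones.

The operation $X\mapsto X'$ is built from colimits. So it is $M\otimes-$, in
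both $\Set$ and $\Top$, where $M(b,-)=\A(b,-)'$. It preserves the injectivity
and disjointness conditions above, so $M$ is nondegenerate. Condition \Tone\
holds by Proposition~\ref{prop:tame}.

\emph{Condition \So.} The only basic diagrams in $\A$ without a cone are the
cospans from $c_k$ and one of $o,s$ into $p_k$. Suppose that a cospan of
complexes $\alpha\to\beta\leftarrow\alpha'$ lies over one of these, with
$a_0=c_k$. The formulas show that each $a_n$ is some $c_j$ and each $a'_n$ is
$o$ or $s$. So each $b_n$ is some $p_j$. If $b_n=p_{j+1}$ then $b_{n+1}=p_j$,
so $b_n=p_0$ for infinitely many $n$.

For such an $n$, the element $b_{n+1}\mto p_0$ lies in the summand $B$. Hence
so does the composite $a'_{n+1}\mto a'_n\to p_0$. This forces $a'_n=s$ and
$a'_{n+1}=o$. But then $a'_r=o$ for all $r>n$, which is impossible at the
next $r$ with $b_r=p_0$. So \So\ holds. By Proposition~\ref{prop:S} and
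Theorem~\ref{thm:set}, $(I,\iota)$ is the universal solution in $\Set$.

\emph{A coalgebra in $\Top$.} Let $S=\N\cup\{\infty\}$ be the one-point
compactification of $\N$, and put $O=\{\infty\}$ and $C_k=\emptyset$. Let
$N=\N^\N$. For each function $h$ from finite sequences of natural numbers to
$\N$, put
\[
N_h=\{y\in N\mid y_n\geq h(y_0,\dots,y_{n-1})\text{ for all }n\}.
\]
(Such sets are familiar from Hechler forcing.) They are nonempty, and
$N_h\cap N_{h'}=N_{\max(h,h')}$. Let $P_k$ be the disjoint union of the sets
$S$ and $N$. Call $W\subseteq P_k$ open if $W\cap S$ is open in $S$ and, in
case $k\in W$, some $N_h$ is contained in $W$. Then $S$ is a closed subspace
of $P_k$, so we have a nondegenerate functor $X\colon\A\to\Top$.

Define $\xi\colon X\to X'$ as follows. On $O$ it is the identity. On $S$ it
sends $0$ to the point of the first summand, and sends $n+1$ and $\infty$ to
$n$ and $\infty$ in the second. Naturality then determines $\xi$ on
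$S\subseteq P_k$, and it is continuous there. A point $y\in N$ of $P_{k+1}$
is sent to the point $y$ of $P_k$. A point $y\in N$ of $P_0$ is sent to the
point $(y_1,y_2,\dots)$ of $P_{y_0}\subseteq B$.

The map $P_{k+1}\to O+P_k$ is a homeomorphism. To check continuity on $P_0$,
let $W\subseteq B+S$ be an open set containing $\xi(0)$, which is the point
$\infty$ of $B$. There is a $j_0$ such that $W$ contains the point $j$ of $B$
for all $j\geq j_0$. For each such $j$, it therefore contains some
$N_{h_j}\subseteq P_j$. Choose $h$ with value $j_0$ on the empty sequence and
with $h(j,w)=h_j(w)$ for $j\geq j_0$. Then $N_h\subseteq\xi^{-1}W$, as
required. So $(X,\xi)$ is a coalgebra in $\Top$.

\emph{The contradiction.} Let $Z$ be the image of $Ic_0$ in $Ip_0$. A point
$y\in N\subseteq P_0$ has a resolution along a complex with objects
\[
p_0,\ p_{y_0},p_{y_0-1},\dots,p_0,\ p_{y_1},p_{y_1-1},\dots,p_0,\ \dots
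\]
This receives a map from the complex with objects $c_j$ and the same indices,
so $\bar\xi y\in Z$. On the other hand, $\bar\xi$ sends $S\subseteq P_0$ into
the image of $Is$, which is disjoint from $Z$ because $I$ is nondegenerate.
Hence $\bar\xi^{-1}Z=N$. This is not closed in $P_0$, since its closure
contains $0$.

By Lemma~\ref{lem:forget}, a universal solution in $\Top$ would amount to a
topology on $(I,\iota)$. In it, $Z$ would be closed and $\bar\xi$ would be
continuous. So there is none.
\end{proof}

For the second result we use the projective hierarchy
\cite[\S\S25, 37]{Kec}. Code a countable system as a relational structure on
a subset of $\N$. The codes then form a Borel subset of a Cantor space.
Condition \So\ quantifies universally over infinite diagrams and asks for a
finite witness, so it is $\boldsymbol{\Pi}^1_1$. Condition \Splus\ asks for
an infinite witness, so it is $\boldsymbol{\Pi}^1_2$. The extra quantifier
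cannot be avoided.

\begin{thm}[Failure without \Tone]
\label{thm:complete}
The set of countable systems with a universal solution in $\Set$ is
$\boldsymbol{\Pi}^1_2$-complete. In fact, every $\boldsymbol{\Pi}^1_2$ subset
of $2^\N$ reduces to it by a continuous map whose values are nondegenerate
systems satisfying \Ttwo\ and \So. In particular, some of these systems have
no universal solution in either $\Set$ or $\Top$.
\end{thm}

\begin{proof}
The set is $\boldsymbol{\Pi}^1_2$ by Theorem~\ref{thm:set}.

Let $T$ be a tree on $2\times\N$. Thus $T$ is a set of pairs $(u,v)$ of
finite sequences of equal length, with terms in $\{0,1\}$ and $\N$
respectively, closed under initial segments. Assume that
$T_u=\{v\mid(u,v)\in T\}$ is nonempty for every $u$. Call $T$ \emph{total} if
for each $x\in2^\N$ there is $y\in\N^\N$ such that $(x|n,y|n)\in T$ for all
$n$.

We construct a system from $T$. Take two symbols $l$ and $r$. An object of
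$\A$ is a pair $(u,A)$, where $u$ is a finite binary sequence and $A$ is
\[
\emptyset,\qquad\{l\},\qquad\{r\},\qquad\text{or}\qquad
\{l,r\}\cup F\ \text{ with }F\subseteq T_u\text{ finite and nonempty}.
\]
There is one map $(u,A)\to(u,A')$ when $A\supseteq A'$, and there are no
other maps. Write $A^-$ for the result of deleting the last term of each
sequence in $A$, leaving $l$ and $r$ alone. There is one module element
$(u',A')\mto(u,A)$ when $u'$ extends $u$ by one digit and
$(A')^-\supseteq A$, and there are no others.

Each $M(b,-)$ is representable or empty, so $M$ is nondegenerate. There are
finitely many maps out of each object, so \Ttwo\ holds. Since
$T_u\neq\emptyset$, any two objects with the same $u$ have a lower bound, so
\So\ holds.

We claim that \Splus\ holds if and only if $T$ is total. A complex is a
sequence $(u_n,A_n)$ in which the $u_n$ are consecutive initial segments of
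some $x\in2^\N$ and $A_{n+1}^-\supseteq A_n$. The category $\Cx$ is a poset,
so only cospans matter.

Suppose that \Splus\ holds, and let $x\in2^\N$. The three complexes with
$u_n=x|n$ and with $A_n$ constantly $\{l\}$, $\emptyset$ and $\{r\}$ form a
cospan. The vertex of a cone on it has $A_n=\{l,r\}\cup F_n$, where $F_n$ is
nonempty and each member of $F_n$ extends to a member of $F_{n+1}$.
Successive extensions give the required $y$.

Conversely, suppose that $T$ is total. Take a cospan whose outer complexes
are $(u_n,A_n)$ and $(u_n,A'_n)$, and choose $y$ for the sequence $x$
determined by the $u_n$. Let $v_n$ be the initial segment of $y$ of the same
length as $u_n$. Then $(u_n,A_n\cup A'_n\cup\{l,r,v_n\})$ is a complex below
both. This proves the claim.

Now let $Z\subseteq2^\N$ be $\boldsymbol{\Pi}^1_2$. By the tree
representation of analytic sets, there is a tree $U$ on $2\times2\times\N$
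such that
\[
z\in Z\iff\forall x\in2^\N\ \exists y\in\N^\N\ \forall n\ \
(z|n,x|n,y|n)\in U.
\]
We may assume that only even numbers occur in the third coordinate. Let
$T(z)$ consist of the pairs $(u,v)$, of any length $n$, such that either
$(z|n,u,v)\in U$ or $v$ is a strictly decreasing sequence of odd numbers. The
second alternative makes every $T(z)_u$ nonempty and adds no infinite branch.
So $z\in Z$ if and only if $T(z)$ is total. By the claim and
Theorem~\ref{thm:set}, this holds if and only if the system of $T(z)$ has a
universal solution in $\Set$.

All these systems are full subsystems of the one given by the full tree, and
we code them by a fixed enumeration of that system. Whether a given object,
map or module element is present depends on finitely many digits of $z$. So
the reduction is continuous. The last statement follows by taking $z\notin Z$
and applying Lemma~\ref{lem:forget}.
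\end{proof}

Some $\boldsymbol{\Pi}^1_2$ sets are not $\boldsymbol{\Sigma}^1_2$. So no
$\boldsymbol{\Sigma}^1_2$ condition, and in particular no
$\boldsymbol{\Pi}^1_1$ condition such as \So, can replace \Splus\ in the
first statement of Theorem~\ref{thm:general}.

\end{document}
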